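\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{qtn}[thm]{Question}

\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSO}{PSO}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\A}{\mathcal{A}}
\renewcommand{\H}{\mathcal{H}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\Hf}{\mathcal{H}^{\mathrm{fin}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
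\numberwithin{equation}{section}

\title{A short proof of the converse theorem for hyperbolic surface spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Adve proved that every solution of the hyperbolic bootstrap equations with discrete spectrum comes from a compact hyperbolic 2-orbifold. He did so by showing that a nontrivial unitary representation of $G=\PSL_2(\R)$ with discrete spectrum and a suitable multiplication must be $L^2(\Gamma\backslash G)$. We give a short proof of both statements under the same hypotheses. It is based on the cone of sums of squares. One differential inequality shows that $G$ preserves this cone. Discreteness of the spectrum then yields a Sobolev embedding, which forces every orbit in the Gelfand spectrum to have positive measure. The argument applies unchanged to other Lie groups, including $\PGL_2(\C)$.
\end{abstract}

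\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Description of main theorems and earlier work}

Let $G=\PSL_2(\R)$. For a cocompact lattice $\Gamma$, multiplication of functions on $\Gamma\backslash G$ is commutative, associative and equivariant. In a basis of automorphic forms, these properties become equations relating Laplace eigenvalues and triple products. Bonifacio \cite{Bon} and Kravchuk, Maz\'a\v{c} and Pal \cite{KMP} treated such equations by the methods of the conformal bootstrap, and obtained nearly sharp eigenvalue bounds. Their success suggests the following question, whose analog for hyperbolic 3-manifolds is \cite[Open Problem~8.1]{BMP}.

\begin{qtn}
Does every solution of these equations with discrete spectrum come from a cocompact lattice?
\end{qtn}

Adve \cite{Adv} showed that it does. His answer has a representation-theoretic form and a numerical form, stated below as Theorems~\ref{thm:rep} and \ref{thm:spec}. It has since served as a model for a reformulation of two-dimensional conformal field theory \cite{Maz}. As far as we know, his proof is the only one in the literature.

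The difficulty is that the equations involve at most four automorphic forms at a time, and say nothing evident about boundedness of the forms or growth of the spectrum. Adve overcomes this by a long sequence of estimates on the spectral decomposition of products. Here we prove both theorems without those estimates. We assume no result from \cite{Adv}; the ideas we take from it are listed in Subsection~\ref{subsec:outline}.

\subsection{The converse theorem for multiplicative representations}

Let $K=\PSO_2(\R)$. Write $\g_\R$ for the Lie algebra of $G$ and $\g$ for its complexification. We use the basis and Casimir operator
\[
X_1=\tfrac12\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
X_2=\tfrac12\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
X_3=\tfrac12\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
\Delta=-X_1^2-X_2^2+X_3^2 .
\]
A unitary representation $\H$ has \emph{discrete spectrum} if it is a Hilbert sum of irreducibles, only finitely many of which have Casimir eigenvalue in any given bounded set. In that case $\Hf$ is the algebraic sum of the spaces of $K$-finite vectors of the summands. It lies in the space $\H^\infty$ of smooth vectors. Inner products are linear in the first variable.

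\begin{defn}[Multiplicative representation]\label{def:mult}
A \emph{multiplicative representation} is a unitary representation $\H$ with discrete spectrum, together with a bilinear map $\Hf\times\Hf\to\H^\infty$, $(a,b)\mapsto ab$, satisfying the following axioms. Roman lowercase letters range over $\Hf$.
\begin{enumerate}
\item[(M1)] \emph{Commutativity}: $ab=ba$.
\item[(M2)] \emph{Unit and ergodicity}: there is $\one\in\Hf$ with $\one a=a$, $\|\one\|=1$ and $\H^G=\C\one$.
\item[(M3)] \emph{Product rule}: $X(ab)=(Xa)b+a(Xb)$ for all $X\in\g$.
\item[(M4)] \emph{Conjugates}: for each $a$ there is $\bar a\in\Hf$ with $\ip{ab}{c}=\ip{b}{\bar a c}$ for all $b,c$.
\item[(M5)] \emph{Crossing symmetry}: $\ip{a_1a_2}{\bar a_3\bar a_4}$ is a symmetric function of $a_1,a_2,a_3,a_4$.
\end{enumerate}
\end{defn}

The model is $L^2(\Gamma\backslash G)$, with the invariant probability measure and the pointwise product. Isomorphisms are unitary, equivariant and compatible with products.

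\begin{thm}[Converse theorem for multiplicative representations; {\cite[Theorem~1.8]{Adv}}]\label{thm:rep}
Every multiplicative representation of $G=\PSL_2(\R)$ of dimension greater than $1$ is isomorphic to $L^2(\Gamma\backslash G)$ for some cocompact lattice $\Gamma$.
\end{thm}

Our proof uses very little about $\PSL_2(\R)$, so it costs nothing to run it in general. For a connected Lie group $G$, fix a basis $X_1,\dots,X_d$ of $\g_\R$ and set
\[
\P=-X_1^2-\dots-X_d^2 .
\]
Discrete spectrum enters only through the following consequence (see Lemma~\ref{lem:D}).
\begin{enumerate}
\item[(D)] $\H$ has an orthonormal basis of smooth vectors $e_j$ with $\P e_j=\nu_je_j$. Only finitely many $\nu_j$ lie below any given bound, and the linear span $\Hf$ of the $e_j$ is $\g$-invariant.
\end{enumerate}

\begin{thm}[Converse theorem for connected Lie groups]\label{thm:gen}
Let $\H$ be a unitary representation of a connected Lie group $G$ satisfying \textnormal{(D)}, with a bilinear map $\Hf\times\Hf\to\H^\infty$ satisfying \textnormal{(M1)--(M5)}. Then $\H\simeq L^2(\Gamma\backslash G)$, compatibly with products, where $\Gamma$ is a closed subgroup and $\Gamma\backslash G$ is compact with an invariant probability measure. If $\g_\R$ is simple and noncompact and $\dim\H>1$, then $\Gamma$ is a cocompact lattice.
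\end{thm}

Adve asks in \cite[Remark~1.12]{Adv} whether Theorem~\ref{thm:rep} holds for other groups, in particular for $\PGL_2(\C)$. Theorem~\ref{thm:gen} and Remark~\ref{rem:other} show that it holds for all connected noncompact simple groups with finite center. We do not translate this into the equations of \cite{BMP}.

\subsection{The converse theorem for multiplicative spectra}

Let $G=\PSL_2(\R)$ again. A \emph{candidate spectrum} consists of real numbers $0=\lambda_0<\lambda_1\le\lambda_2\le\dots\to\infty$, positive integers $k_1\le k_2\le\dots\to\infty$, and complex numbers $C_{ij}^\ell$ with indices in
\[
I=\{(0,0)\}\cup\{(r,n): r\ge1,\ n\in\Z\}\cup\{(-r,n): r\ge1,\ |n|\ge k_r\}\subseteq\Z^2 .
\]
Put $\lambda_{-r}=-k_r(k_r-1)$ for $r\ge1$. For $i=(i_1,i_2)\in I$, put
\[
\bar i=(i_1,-i_2),\qquad i^\pm=(i_1,i_2\pm1),\qquad c_i^\pm=\sqrt{\lambda_{i_1}+i_2(i_2\pm1)} .
\]
Any term with an index outside $I$ is zero.

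\begin{defn}[Hyperbolic bootstrap equations]
These are the following equations, for all indices in $I$:
\begin{gather}
C_{ij}^\ell=C_{ji}^\ell,\tag{HB1}\\
C_{ij}^\ell=0\quad\text{unless } i_2+j_2=\ell_2,\tag{HB2}\\
\overline{C_{ij}^\ell}=C_{\bar i\,\bar j}^{\bar\ell},\tag{HB3}\\
C_{(0,0)\,j}^\ell=\delta_{j\ell},\tag{HB4}\\
c_\ell^-\,C_{ij}^{\ell^-}=c_i^+\,C_{i^+j}^\ell+c_j^+\,C_{ij^+}^\ell,\tag{HB5}\\
\sum_{\ell\in I}(-1)^{\ell_2}C_{ij}^\ell C_{i'j'}^{\bar\ell}
=\sum_{\ell\in I}(-1)^{\ell_2}C_{ii'}^\ell C_{jj'}^{\bar\ell}.\tag{HB6}
\end{gather}
Both series in (HB6) are required to converge absolutely.
\end{defn}

Now let $\Gamma$ be a cocompact lattice and $\mathbf H=G/K$. Let the $\lambda_r$ be the Laplace eigenvalues of the orbifold $\Gamma\backslash\mathbf H$, and let the $k_r$ list each $k\ge1$ with multiplicity the dimension of the space of holomorphic modular forms of weight $2k$. Set $H=-\sqrt{-1}\,X_3$ and $E=X_1+\sqrt{-1}\,X_2$. An orthonormal basis $\{\psi_i\}_{i\in I}$ of $L^2(\Gamma\backslash G)$ by smooth functions is \emph{$(\g,K)$-adapted} if
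\begin{gather}
H\psi_i=i_2\psi_i,\qquad E\psi_i=c_i^+\psi_{i^+},\qquad \bar E\psi_i=-c_i^-\psi_{i^-},\label{eq:ladder}\\
\psi_{(0,0)}=\one,\qquad \overline{\psi_i}=(-1)^{i_2}\psi_{\bar i}.\label{eq:conj}
\end{gather}
Equivalently, as in \cite{Adv}, one starts in each real irreducible summand from a real $K$-fixed unit vector or a lowest weight unit vector, applies powers of $E$, normalizes, and fills in the negative weights by \eqref{eq:conj}. The $\lambda_r$, the $k_r$ and the numbers $C_{ij}^\ell=\ip{\psi_i\psi_j}{\psi_\ell}$ form the \emph{multiplicative spectrum} of $\Gamma\backslash\mathbf H$ in this basis.

\begin{thm}[Converse theorem for multiplicative spectra; {\cite[Theorem~1.19]{Adv}}]\label{thm:spec}
A candidate spectrum solves \textnormal{(HB1)--(HB6)} if and only if it is the multiplicative spectrum of some compact hyperbolic 2-orbifold in some $(\g,K)$-adapted basis.
\end{thm}

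Adve also weakens the convergence requirement in (HB6). Remark~\ref{rem:weak} covers that version.

\subsection{Outline of proof and relation to earlier arguments}\label{subsec:outline}

Let $\H^+$ be the closure in $\H$ of the set of finite sums of vectors $a\bar a$, with $a\in\Hf$. It stands in for the cone of nonnegative functions. For a word $J=(j_1,\dots,j_n)$ in $\{1,\dots,d\}$, write $|J|=n$ and $X_J=X_{j_1}\cdots X_{j_n}$, and let $\|v\|_{(k)}=\sum_{|J|\le k}\|X_Jv\|$. There are two intermediate results, both under the hypotheses of Theorem~\ref{thm:gen}.

\begin{thm}[Invariance of the cone]\label{thm:cone}
The cone $\H^+$ is $G$-invariant.
\end{thm}

\begin{thm}[Sobolev embedding]\label{thm:sob}
There is a constant $C$ such that $\|ab\|\le C\|a\|_{(d)}\|b\|$ for all $a,b\in\Hf$.
\end{thm}

The logical structure is
\[
\emptyset\xrightarrow{\ \S\ref{sec:cone}\ }\text{Thm~\ref{thm:cone}}
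\xrightarrow{\ \S\ref{sec:sob}\ }\text{Thm~\ref{thm:sob}}
\xrightarrow{\ \S\ref{sec:gelfand}\ }\text{Thms~\ref{thm:gen}, \ref{thm:rep}}
\xrightarrow{\ \S\ref{sec:spec}\ }\text{Thm~\ref{thm:spec}} .
\]
After the preliminaries in Section~\ref{sec:prelim}, we go through these implications from right to left. Sections~\ref{sec:spec}--\ref{sec:cone} can be read in any order, and the last two contain the main point.

That point is the order of the steps. In \cite{Adv}, multiplication is first shown to be bounded, and only then is the product rule exponentiated. Boundedness takes an induction on the eigenvalue for $L^4$ norms, exponential tail bounds for products, asymptotics of polynomial recurrences, a separate treatment of approximate eigenvectors, and an iteration from $L^p$ to $L^{2p}$. We exponentiate first. This needs no uniformity in the eigenvalue. Once the cone is invariant, we can convolve its elements with a bump function, and a fixed finite part of the spectrum gives the uniform bound. Homogeneity, obtained in \cite{Adv} from a local foliation by orbits, follows here from the fact that every orbit has positive measure.

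Several ideas are not ours. From \cite{Adv} we keep the use of Gelfand duality for the algebra of multiplication operators, the use of Taylor series to pass from $\g$ to $G$, and the principle that a smoothing property of convolution forces homogeneity. Section~\ref{sec:spec} is a condensed form of his passage between the two theorems. The positivity in Lemma~\ref{lem:pos}(i) is the basic positivity of the bootstrap, as in \cite{Bon,KMP,Adv}. Lemma~\ref{lem:bochner} is a Bochner-type inequality, with commutators handled in the spirit of Nelson \cite{Nel}. The frequency splitting in Lemma~\ref{lem:mean}, and the duality between $L^1\to L^2$ and $L^2\to L^\infty$ bounds, are modeled on Nash \cite{Nash}. Proposition~\ref{prop:borel} is a case of the Borel density theorem, and we give the standard proof by recurrence (compare \cite{Dani}).

\section{Preliminaries}\label{sec:prelim}

\subsection{The Laplacian and smooth vectors}

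Elements of $\g_\R$ are skew-symmetric on $\H^\infty$. Hence $\ip{\P u}{v}=\sum_i\ip{X_iu}{X_iv}$ is a positive semidefinite form, and $\nu_j\ge0$ in (D).

\begin{lem}\label{lem:D}
A unitary representation of $\PSL_2(\R)$ with discrete spectrum satisfies \textnormal{(D)}, and the two definitions of $\Hf$ agree.
\end{lem}

\begin{proof}
The $K$-finite vectors of an irreducible summand have an orthonormal basis of eigenvectors of $H$, with distinct integer eigenvalues $n$. If the Casimir eigenvalue is $\lambda$, then $\P=\Delta+2H^2$ acts on such a vector by $\nu=\lambda+2n^2$. Since $\P-H^2=-X_1^2-X_2^2$ is positive semidefinite, $\nu\ge n^2$. So $\nu\le R$ forces $n^2\le R$ and $|\lambda|\le R$, which leaves finitely many basis vectors.
\end{proof}

\begin{rem}[Other groups]\label{rem:other}
Let $G$ be connected and semisimple with finite center, and let $K$ be a maximal compact subgroup. Choose the $X_i$ orthonormal and adapted to the Cartan decomposition. Then $\P=\Delta+2\Delta_K$ and $\P\ge\Delta_K\ge0$, where $\Delta_K$ is the Laplacian of $K$. Irreducible unitary representations are admissible, so the same proof gives (D). It is enough that each $K$-type occur in only finitely many summands with Casimir eigenvalue in a given bounded set.
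\end{rem}

We will use Nelson's description of smooth vectors (\cite{Nel}; see also \cite[Chapter~10]{Sch}). In any unitary representation of a Lie group, $\P$ is essentially self-adjoint on $\H^\infty$, the space $\H^\infty$ is the intersection of the domains of the powers of its closure, and the norms $\|(1+\P)^kv\|$ define the same topology as the norms $\|v\|_{(k)}$. Under (D), this gives
\begin{equation}\label{eq:nelson}
v\in\H^\infty\iff\sum_j\nu_j^k\,|\ip{v}{e_j}|^2<\infty\ \text{ for all }k,
\end{equation}
and it shows that $\Hf$ is dense in $\H^\infty$.

\subsection{Conjugation and the positive cone}

From now on, except in Section~\ref{sec:spec}, $G$ and $\H$ are as in Theorem~\ref{thm:gen}. The reader may take $G=\PSL_2(\R)$ and $d=3$.

By (M4), $\ip{b}{\bar a}=\ip{ab}{\one}$ for all $b\in\Hf$. So $\bar a$ is unique, it depends antilinearly on $a$, and $\bar\one=\one$. Conjugating (M4) gives $\bar{\bar a}=a$. For $X\in\g_\R$ we have $X\one=0$, so the product rule gives
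\[
\ip{b}{\overline{Xa}}=\ip{(Xa)b}{\one}=-\ip{a(Xb)}{\one}=-\ip{Xb}{\bar a}=\ip{b}{X\bar a}.
\]
Thus conjugation commutes with $\g_\R$, and hence with $\P$.

Call $a\in\Hf$ \emph{real} if $\bar a=a$. By the above, $\g_\R$ preserves the real vectors, and $\Hf$ is spanned by real eigenvectors of $\P$. If $a=a_1+\sqrt{-1}\,a_2$ with $a_1,a_2$ real, then $a\bar a=a_1^2+a_2^2$. Therefore $\H^+$ is the closed convex cone generated by the squares of real vectors. We write $u\le w$ when $w-u\in\H^+$.

For real $a$, set $\|a\|_{L^4}=\|a^2\|^{1/2}$. For real $a,b$, crossing symmetry gives
\begin{equation}\label{eq:L4}
\|ab\|^2=\ip{a^2}{b^2}\le\|a\|_{L^4}^2\|b\|_{L^4}^2 .
\end{equation}

\begin{lem}[Positivity]\label{lem:pos}
Let $u,w\in\H^+$.
\begin{enumerate}
\item[(i)] $\ip{u}{w}\ge0$.
\item[(ii)] If $u\le w$, then $\|u\|\le\|w\|$.
\item[(iii)] $|\ip{a}{u}|^2\le\ip{a\bar a}{u}\ip{\one}{u}$ for all $a\in\Hf$.
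\item[(iv)] If $u$ is smooth and $\P u\le\kappa u$ with $\kappa\in\R$, then $\ip{\P u}{u}\le\kappa\|u\|^2$.
\end{enumerate}
\end{lem}

\begin{proof}
The equality in \eqref{eq:L4} gives (i). For (ii), note that $\|u\|^2\le\ip{w}{u}\le\|w\|\|u\|$ by (i). Part (iii) is Cauchy--Schwarz for the form $(a,b)\mapsto\ip{a\bar b}{u}$, which is positive semidefinite by (i). For (iv), apply (i) to $\kappa u-\P u$ and $u$.
\end{proof}

\section{Multiplicative representations $\implies$ Multiplicative spectra}\label{sec:spec}

Here $G=\PSL_2(\R)$. We use two classical facts \cite[Chapter~2]{Bump}. First, there is an irreducible unitary representation with a $K$-fixed vector and Casimir eigenvalue $\lambda$ for each $\lambda\ge0$, and there is a pair of discrete series with extreme weights $\pm k$ and Casimir eigenvalue $-k(k-1)$ for each $k\ge1$. Second, their multiplicities in $L^2(\Gamma\backslash G)$ are the multiplicity of the Laplace eigenvalue $\lambda$ and the dimension of the space of holomorphic forms of weight $2k$, respectively.

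\begin{proof}[Proof of Theorem~\ref{thm:spec} assuming Theorem~\ref{thm:rep}]
Given a candidate spectrum, let $\H$ be the Hilbert sum of the representations attached to the $\lambda_r$ ($r\ge0$) and the $k_r$ ($r\ge1$). It has discrete spectrum and contains the trivial representation once. Choose unit weight vectors $\psi_i$ in the summands, with phases making the matrix entries of $E$ nonnegative. They span $\Hf$, and they satisfy \eqref{eq:ladder} because $E^*=-\bar E$ and $-\bar EE=\Delta+H^2+H$. Define $\one$ and an antilinear conjugation by \eqref{eq:conj}. Then $\overline{Xa}=\bar X\bar a$ for $X\in\g$ and $a\in\Hf$.

Both $\g$ and conjugation act termwise on formal series in the $\psi_\ell$. Define a product on $\Hf$, with values in formal series, by $\psi_i\psi_j=\sum_\ell C_{ij}^\ell\psi_\ell$. Comparing coefficients gives the following dictionary.
\begin{itemize}
\item (HB1) is commutativity, and (HB4) says that $\one$ is a unit.
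\item (HB2) and (HB5) are the product rules for $H$ and $E$.
\item Given (HB2), equation (HB3) says that $\overline{ab}=\bar a\bar b$.
\item If all products lie in $\H$, then (HB6) says that $\ip{a_1a_2}{\overline{a_3a_4}}=\ip{a_1a_3}{\overline{a_2a_4}}$. In that case both series converge absolutely by Cauchy--Schwarz.
\end{itemize}
The pointwise product on $\Gamma\backslash G$ has all of these properties, so every multiplicative spectrum is a solution.

Conversely, suppose the equations hold. Conjugating the product rule for $E$ gives the one for $\bar E$, so it holds for all of $\g$. Absolute convergence in (HB6) with $(i',j')=(\bar i,\bar j)$ says, by (HB3), that $\sum_\ell|C_{ij}^\ell|^2<\infty$. Thus all products lie in $\H$. By the product rule, the formal series $\P^k(ab)$ is a finite sum of products, so it lies in $\H$ too. Hence $ab\in\H^\infty$ by \eqref{eq:nelson}, and (M1)--(M3) hold.

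The form $\ip{a_1a_2}{\bar a_3\bar a_4}$ is invariant under the transpositions $(12)$, $(23)$ and $(34)$, so it is symmetric. Evaluating it at $(a,b,\bar c,\one)$ and $(b,\one,a,\bar c)$ gives (M4) for our conjugation, and then (M5) holds as well.

Theorem~\ref{thm:rep} now gives $\H\simeq L^2(\Gamma\backslash G)$. The isomorphism respects the unit and the conjugation, since these are determined by the product. So it carries $\{\psi_i\}$ to a $(\g,K)$-adapted basis in which the multiplicative spectrum is the given one.
\end{proof}

\begin{rem}[Weak solutions]\label{rem:weak}
In \cite[Remark~1.36]{Adv}, (HB6) is imposed only when the real and imaginary parts of both sides have a value in $[-\infty,\infty]$, meaning that the positive terms or the negative terms have a finite sum. This still implies $\sum_\ell|C_{ij}^\ell|^2<\infty$, and hence (HB6) with absolute convergence. For completeness we include a compressed version of the argument in \cite[Section~5.1]{Adv}.

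For $r\ge0$, let $u_i(r)$ be the coefficient of $\psi_{(r,0)}$ in the formal series $\psi_i\overline{\psi_i}$. It is real, and $u_{\bar i}=u_i$. With $(i',j')=(\bar i,\bar j)$, equation (HB6) reads
\begin{equation}\label{eq:weak}
\sum_\ell|C_{ij}^\ell|^2=\sum_{r\ge0}u_i(r)u_j(r),
\end{equation}
and it is available whenever the right side has a value. So it suffices to show that each $u_i$ is square summable. For $i=(0,0)$ this follows from (HB4).

Applying $-\bar EE$ to $\psi_i\overline{\psi_i}$ and using the formal product rule gives
\[
(c_i^+)^2u_{i^+}(r)=\big((c_i^+)^2+(c_i^-)^2-\lambda_r\big)u_i(r)-(c_i^-)^2u_{i^-}(r).
\]
Start from $i=(s,0)$, where $u_{i^-}=u_{i^+}$, or from $i=(-s,k_s)$, where $c_i^-=0$, with $s\ge1$. By induction, $u_{(i_1,i_2+n)}(r)=p_n(\lambda_r)u_i(r)$ for a real polynomial $p_n$ of degree $n$ whose leading coefficient has sign $(-1)^n$. For the indices $(i_1,i_2+n)$ and $(i_1,i_2+n+1)$, the terms on the right of \eqref{eq:weak} are therefore eventually nonpositive. So \eqref{eq:weak} applies, and its left side is nonnegative. It follows that $\sum_r\lambda_r^{2n+1}u_i(r)^2<\infty$ for every $n$. Hence every $u_{(i_1,i_2+n)}$ is square summable, and $u_{\bar j}=u_j$ handles the negative weights.
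\end{rem}

\section{Sobolev embedding $\implies$ Converse theorem}\label{sec:gelfand}

In this section we assume Theorem~\ref{thm:sob} and prove Theorems~\ref{thm:gen} and \ref{thm:rep}. Fix a left Haar measure on $G$, and write $\theta*v=\int_G\theta(g)\,gv\,dg$. Let $\g_\R$ act on functions on $G$ by $X\theta(g)=\frac{d}{dt}\big|_{t=0}\theta(e^{-tX}g)$. For $\theta\in C_c^\infty(G)$ and $v\in\H$, the vector $\theta*v$ is smooth and
\begin{equation}\label{eq:garding}
X_J(\theta*v)=(X_J\theta)*v .
\end{equation}

\subsection{The C*-algebra and its spectrum}

By Theorem~\ref{thm:sob}, multiplication by $a\in\Hf$ extends to a bounded operator $M_a$ on $\H$. By density, $a\mapsto M_a$ extends to $\H^\infty$, with
\begin{equation}\label{eq:M}
\|M_v\|\le C\|v\|_{(d)},\qquad M_v\one=v .
\end{equation}
For $a,b,p,q\in\Hf$, axioms (M4) and (M5) give $M_a^*=M_{\bar a}$ and
\[
\ip{M_aM_bp}{q}=\ip{bp}{\bar aq}=\ip{ap}{\bar bq}=\ip{M_bM_ap}{q}.
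\]
So the $M_a$ generate a separable commutative unital C*-algebra $\A$, which contains every $M_v$. An element $A\in\A$ is determined by $A\one$, because $Aa=AM_a\one=M_aA\one$ for $a\in\Hf$.

For $X\in\g_\R$, the product rule gives
\[
\ip{M_{Xv}p}{q}+\ip{M_vXp}{q}+\ip{M_vp}{Xq}=0
\]
for $v,p,q\in\Hf$, and hence for $v,p,q\in\H^\infty$. Thus $t\mapsto\ip{M_{e^{tX}v}\,e^{tX}p}{e^{tX}q}$ has derivative zero. Since $G$ is connected, $gM_vg^{-1}=M_{gv}$ for all $g\in G$. So $G$ acts on $\A$ by conjugation. By \eqref{eq:M}, the map $g\mapsto gAg^{-1}$ is norm continuous for $A=M_v$, and hence for every $A\in\A$.

Gelfand duality gives a compact metrizable space $Y$ and a $*$-isomorphism $f\mapsto A_f$ from $C(Y)$ onto $\A$. It also gives an action of $G$ on $Y$ with $gA_fg^{-1}=A_{gf}$, where $gf(y)=f(g^{-1}y)$. This action is jointly continuous, because $g\mapsto gf$ is continuous in the uniform norm for each $f\in C(Y)$.

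Let $\mu$ be the invariant probability measure on $Y$ with $\int f\,d\mu=\ip{A_f\one}{\one}$. The map $\Psi f=A_f\one$ is equivariant, satisfies $\|\Psi f\|=\|f\|_{L^2(\mu)}$, and has $\Hf$ in its image. It therefore extends to an isomorphism of unitary representations
\[
\Psi\colon L^2(Y,\mu)\to\H .
\]
If $A_f=M_a$ and $A_h=M_b$ with $a,b\in\Hf$, then $\Psi f=a$, $\Psi h=b$ and $\Psi(fh)=M_aM_b\one=ab$. So the product on $\Hf$ is the pointwise product on $Y$.

\subsection{Transitivity}

\begin{prop}\label{prop:trans}
The group $G$ acts transitively on $Y$.
\end{prop}

\begin{proof}
Fix a nonnegative $\theta\in C_c^\infty(G)$ of integral $1$. Let $f\in C(Y)$ and $v=\theta*\Psi f$. The operators $A_{\theta*f}$ and $M_v$ lie in $\A$ and send $\one$ to $v$, so they are equal. By \eqref{eq:M} and \eqref{eq:garding}, for every $y\in Y$,
\[
\Big|\int_G\theta(g)f(g^{-1}y)\,dg\Big|\le\|A_{\theta*f}\|\le C\|v\|_{(d)}\le C_\theta\|f\|_{L^2(\mu)} .
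\]
Hence the image of $\theta(g)\,dg$ under $g\mapsto g^{-1}y$ has a density in $L^2(\mu)$. This image is a probability measure carried by the orbit $Gy$, which is $\sigma$-compact and so Borel. Therefore $\mu(Gy)>0$. The indicator function of $Gy$ is an invariant vector, so $\mu(Gy)=1$ by (M2). This holds for every $y$, and distinct orbits are disjoint. So there is only one orbit.
\end{proof}

\subsection{The stabilizer}

\begin{prop}[Borel density]\label{prop:borel}
Suppose $\g_\R$ is simple and noncompact, and $\Gamma\subseteq G$ is a closed subgroup such that $G/\Gamma$ has an invariant probability measure. Then $\Gamma$ is discrete or $\Gamma=G$.
\end{prop}

\begin{proof}
Suppose the Lie algebra $\h$ of $\Gamma$ has dimension $k\ge1$. Then $g\Gamma\mapsto\wedge^k\Ad(g)\h$ is a continuous equivariant map from $G/\Gamma$ to the projective space of $\wedge^k\g_\R$. Let $N\in\g_\R$ be nilpotent. The orbits of $e^{tN}$ in $\wedge^k\g_\R$ are polynomial curves, so every orbit in the projective space converges to a fixed point as $t\to\infty$.

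By Poincar\'e recurrence, almost every point of $G/\Gamma$ is recurrent under $e^{tN}$, and so maps to a fixed point. The measure has full support, so every point maps to a fixed point. In particular $[N,\h]\subseteq\h$. The nilpotent elements span a nonzero ideal, which is all of $\g_\R$. Thus $\h$ is an ideal, and $\Gamma=G$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:gen} and \ref{thm:rep} assuming Theorem~\ref{thm:sob}]
Let $\Gamma$ be the stabilizer of a point of $Y$. By Proposition~\ref{prop:trans} and the Baire category theorem, the orbit map $G/\Gamma\to Y$ is a homeomorphism. Inversion identifies $G/\Gamma$ with $\Gamma\backslash G$, and $\Psi$ becomes the required isomorphism $L^2(\Gamma\backslash G)\simeq\H$. If $\dim\H>1$, then $\Gamma\ne G$, so in the simple noncompact case $\Gamma$ is discrete by Proposition~\ref{prop:borel}. This proves Theorem~\ref{thm:gen}. Theorem~\ref{thm:rep} follows by Lemma~\ref{lem:D}.
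\end{proof}

\section{Invariance of the cone $\implies$ Sobolev embedding}\label{sec:sob}

For $u\in\H^+$, the number $\ip{u}{\one}$ plays the role of the $L^1$ norm. The first lemma bounds the $L^2$ norm of a positive subsolution by its $L^1$ norm. It is the one estimate that uses the finiteness condition in (D).

\begin{lem}[Mean value inequality]\label{lem:mean}
For each $\kappa>0$ there is $C_\kappa$ such that every smooth $u\in\H^+$ with $\P u\le\kappa u$ satisfies $\|u\|\le C_\kappa\ip{u}{\one}$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:pos}(iv), $\sum_j\nu_j|\ip{e_j}{u}|^2\le\kappa\|u\|^2$. So the indices with $\nu_j>2\kappa$ contribute at most half of $\|u\|^2$. By Lemma~\ref{lem:pos}(iii),
\[
\tfrac12\|u\|^2\le\sum_{\nu_j\le2\kappa}|\ip{e_j}{u}|^2\le\ip{u}{\one}\,\|u\|\sum_{\nu_j\le2\kappa}\|e_j\bar e_j\| .
\]
The last sum has finitely many terms and does not depend on $u$.
\end{proof}

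Subsolutions are easy to produce, because the standard bump function is one.

\begin{lem}\label{lem:bump}
There are $\kappa>0$ and a nonnegative $\varphi\in C_c^\infty(G)$ such that $\P\varphi\le\kappa\varphi$ pointwise, and $\varphi\ge1$ on a coordinate ball $U$ centered at the identity.
\end{lem}

\begin{proof}
Take a chart $z$ centered at the identity whose image contains the closed unit ball, and let $\rho=1-|z|^2$. Put $\varphi=e^{-1/\rho}$ where $\rho>0$, and $\varphi=0$ elsewhere. Where $\rho>0$,
\[
\frac{\P\varphi}{\varphi}=\frac{\P\rho}{\rho^2}-\Big(\frac1{\rho^4}-\frac2{\rho^3}\Big)\sum_i(X_i\rho)^2 .
\]
The $X_i$ form a frame and $d\rho\ne0$ on the unit sphere. So the right side tends to $-\infty$ as $\rho\to0$, and is therefore bounded above. Finally, multiply $\varphi$ by a large constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sob} assuming Theorem~\ref{thm:cone}]
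Let $w\in\H^+$. Below, $C$ denotes constants depending only on $\H$, $\varphi$ and $U$. Since $\H^+$ is a closed convex invariant cone, $\theta*w\in\H^+$ for every nonnegative $\theta\in L^1(G)$. In particular, the smooth vector $u=\varphi*w$ lies in $\H^+$, and so does $\kappa u-\P u=(\kappa\varphi-\P\varphi)*w$. As $\one$ is invariant, Lemma~\ref{lem:mean} gives
\[
\|\varphi*w\|\le C_\kappa\ip{\varphi*w}{\one}=C\ip{w}{\one}.
\]

If $0\le\theta\le\varphi$, then $0\le\theta*w\le\varphi*w$, so $\|\theta*w\|\le\|\varphi*w\|$ by Lemma~\ref{lem:pos}(ii). A complex measurable $\theta$ with $|\theta|\le\varphi$ splits into four such functions, so it satisfies $\|\theta*w\|\le4\|\varphi*w\|$. Given $v\in\H$, let $\theta(g)$ be the phase of $\ip{v}{gw}$ for $g\in U$, and zero elsewhere. Then
\begin{equation}\label{eq:L1}
\int_U|\ip{v}{gw}|\,dg=\ip{v}{\theta*w}\le C\|v\|\ip{w}{\one}.
\end{equation}

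Now let $a\in\Hf$. The function $F(g)=\ip{a}{gw}$ is smooth on $G$, with $X_JF(g)=\ip{X_Ja}{gw}$. On the $d$-dimensional ball $U$, the Euclidean embedding $W^{d,1}\subseteq L^\infty$ bounds the value of $F$ at the identity by $C\sum_{|J|\le d}\int_U|X_JF|\,dg$. Applying \eqref{eq:L1} to each $v=X_Ja$ gives
\[
|\ip{a}{w}|\le C\|a\|_{(d)}\ip{w}{\one}.
\]
Take $w=\bar bb$ with $b\in\Hf$. By (M4), $\ip{a}{w}=\ip{ab}{b}$ and $\ip{w}{\one}=\|b\|^2$. Thus $|\ip{ab}{b}|\le C\|a\|_{(d)}\|b\|^2$. Polarization gives $|\ip{ab}{c}|\le2C\|a\|_{(d)}\|b\|\|c\|$ for all $b,c\in\Hf$, and the theorem follows because $\Hf$ is dense.
\end{proof}

\section{Proof of invariance of the cone}\label{sec:cone}

We show that the Taylor series of $e^{tX_i}a$ converges in the $L^4$ norm, for $t$ in an interval independent of $a$. Let $a\in\Hf$ be real with $\P a=\nu a$, and define
\[
u_n=\sum_{|J|=n}(X_Ja)^2\in\H^+\cap\H^\infty\qquad(n\ge0).
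\]

\begin{lem}[Bochner inequality]\label{lem:bochner}
There is $B>0$, depending only on the basis $X_1,\dots,X_d$, such that for all $n\ge0$,
\begin{equation}\label{eq:bochner}
\P u_n+u_{n+1}\le\kappa_nu_n,\qquad\text{where }\kappa_n=2\nu+Bn^2 .
\end{equation}
\end{lem}

\begin{proof}
The product rule gives $\P(b^2)=2b\,\P b-2\sum_i(X_ib)^2$ for $b\in\Hf$. Taking $b=X_Ja$ and summing over $J$,
\[
\P u_n=2\nu u_n-2u_{n+1}+R_n,\qquad R_n=2\sum_{|J|=n}(X_Ja)\big([\P,X_J]a\big).
\]
It suffices to show that $R_n\le u_{n+1}+Bn^2u_n$. Since $R_0=0$, assume $n\ge1$.

We can write $[\P,X_i]=\sum_{j,k}\gamma_{ijk}X_jX_k$ with real coefficients. Choose $\gamma>0$ bounding their absolute values. Then
\[
R_n=\sum_{r=1}^n\ \sum_{|J|=n}\ \sum_{j,k}2\gamma_{j_rjk}\,(X_Ja)(X_{J'}a),
\]
where $J'$ is the word $J$ with its $r$th letter $j_r$ replaced by the two letters $j,k$. For real $b,b'\in\Hf$ and $s\in[-\gamma,\gamma]$, expanding the square $(b'-nds\,b)^2\in\H^+$ gives
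\[
2s\,bb'\le\frac{1}{nd}\,b'^2+nd\gamma^2\,b^2 .
\]
Apply this to each term of $R_n$. For fixed $r$, each word of length $n+1$ occurs $d$ times as $J'$, and each word of length $n$ occurs $d^2$ times as $J$. Summing over the $n$ values of $r$ gives $R_n\le u_{n+1}+\gamma^2d^3n^2u_n$.
\end{proof}

\begin{lem}[Analyticity in $L^4$]\label{lem:analytic}
For $1\le i\le d$ and $|t|<(2B)^{-1/2}$,
\[
\sum_{n\ge0}\frac{|t|^n}{n!}\|X_i^na\|_{L^4}<\infty .
\]
\end{lem}

\begin{proof}
By \eqref{eq:bochner} and Lemma~\ref{lem:pos}(iv), $\ip{\P u_n}{u_n}\le\kappa_n\|u_n\|^2$ for all $n$. Pair \eqref{eq:bochner} with $u_{n+1}$, using Lemma~\ref{lem:pos}(i), and apply Cauchy--Schwarz to the form $\ip{\P\,\cdot}{\cdot}$. This gives
\[
\|u_{n+1}\|^2\le\kappa_n\ip{u_n}{u_{n+1}}-\ip{\P u_n}{u_{n+1}}
\le\big(\kappa_n+\sqrt{\kappa_n\kappa_{n+1}}\big)\|u_n\|\|u_{n+1}\| .
\]
Hence $\|u_{n+1}\|\le2\kappa_{n+1}\|u_n\|$. Since $0\le(X_i^na)^2\le u_n$, Lemma~\ref{lem:pos}(ii) yields
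\[
\|X_i^na\|_{L^4}\le\|u_n\|^{1/2}\le\|a\|_{L^4}\prod_{m=1}^n\sqrt{2\kappa_m}.
\]
As $\sqrt{2\kappa_m}/m\to\sqrt{2B}$, the ratio test finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cone}]
Let $X$ be one of the $X_i$, and let $|t|<(2B)^{-1/2}$. By \eqref{eq:L4} and Lemma~\ref{lem:analytic}, the double series
\[
\sum_{m,n\ge0}\frac{t^{m+n}}{m!\,n!}(X^ma)(X^nb)
\]
converges absolutely in $\H$ when $a,b$ are real eigenvectors of $\P$. By bilinearity, it converges absolutely for all $a,b\in\Hf$.

Take $b=a$ to be any real vector, and sum the series in two ways. Grouping the terms with $m+n=k$ and using the product rule gives the absolutely convergent series $\sum_kt^kX^k(a^2)/k!$. Its sum is $e^{tX}(a^2)$, because by unitarity the Taylor remainder of order $k$ has norm at most $|t|^k\|X^k(a^2)\|/k!$, which tends to zero. Summing instead over $m,n\le N$ gives the square of a real vector. Therefore
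\[
e^{tX}(a^2)=\lim_{N\to\infty}\Big(\sum_{n\le N}\frac{t^n}{n!}X^na\Big)^2\in\H^+ .
\]
So $e^{tX_i}\H^+\subseteq\H^+$ whenever $|t|<(2B)^{-1/2}$. These elements form a symmetric generating set of the connected group $G$, and so $\H^+$ is $G$-invariant.
\end{proof}

This completes the proofs of Theorems~\ref{thm:rep}, \ref{thm:gen} and \ref{thm:spec}.

\begin{thebibliography}{KMP24}

\bibitem[Adv25]{Adv}
A.~Adve, \emph{A converse theorem for hyperbolic surface spectra and the conformal bootstrap}, arXiv:2509.17935 (2025).

\bibitem[Bon22]{Bon}
J.~Bonifacio, \emph{Bootstrapping closed hyperbolic surfaces}, J. High Energy Phys. (2022), no.~3, 093.

\bibitem[BMP23]{BMP}
J.~Bonifacio, D.~Maz\'a\v{c}, and S.~Pal, \emph{Spectral bounds on hyperbolic 3-manifolds: associativity and the trace formula}, arXiv:2308.11174 (2023).

\bibitem[Bum97]{Bump}
D.~Bump, \emph{Automorphic forms and representations}, Cambridge University Press, 1997.

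\bibitem[Dan80]{Dani}
S.~G.~Dani, \emph{A simple proof of Borel's density theorem}, Math. Z. \textbf{174} (1980), 81--94.

\bibitem[KMP21]{KMP}
P.~Kravchuk, D.~Maz\'a\v{c}, and S.~Pal, \emph{Automorphic spectra and the conformal bootstrap}, arXiv:2111.12716 (2021).

\bibitem[Maz26]{Maz}
D.~Maz\'a\v{c}, \emph{Conformal field theory from automorphic forms on a quantum group}, arXiv:2611.06907 (2026).

\bibitem[Nas58]{Nash}
J.~Nash, \emph{Continuity of solutions of parabolic and elliptic equations}, Amer. J. Math. \textbf{80} (1958), 931--954.

\bibitem[Nel59]{Nel}
E.~Nelson, \emph{Analytic vectors}, Ann. of Math. (2) \textbf{70} (1959), 572--615.

\bibitem[Sch90]{Sch}
K.~Schm\"udgen, \emph{Unbounded operator algebras and representation theory}, Birkh\"auser, 1990.

\end{thebibliography}

\end{document}
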